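\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\enc}[1]{\llbracket #1\rrbracket}
\newcommand{\ve}[1]{\widetilde{#1}}
\newcommand{\ap}[1]{\langle #1\rangle}
\newcommand{\snd}[2]{\overline{#1}\langle #2\rangle}
\newcommand{\res}[1]{(\nu #1)}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}
\newcommand{\wb}{\mathrel{\dot\approx}}
\newcommand{\gex}{\mathrel{\dot\gtrsim}}
\newcommand{\E}{\mathrel{E}}
\newcommand{\Ea}[1]{\mathrel{E_{#1}}}
\newcommand{\Rk}{\mathbb{O}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\Cd}{\mathsf{C}}
\newcommand{\Tt}{\mathsf{T}}
\newcommand{\Ff}{\mathsf{F}}
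\newcommand{\St}{\mathsf{S}}
\newcommand{\Pb}{\mathsf{P}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Obj}{\mathrm{Obj}}
\newcommand{\Push}{\mathrm{Push}}
\newcommand{\Run}{\mathrm{Run}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\Sv}{\mathrm{Sv}}

\title{Languages as Processes:\\ Exact Conditions for Full Abstraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An encoding into the $\pi$-calculus induces an equality on the terms of the source language. We determine which equalities arise in this way. For any language with binders, a relation is induced, under weak bisimilarity, by a compositional and uniform encoding into the asynchronous $\pi$-calculus with matching if and only if it is a $\Sigma^1_1$ congruence closed under renaming. We also give an exact condition for the existence of an encoding that is both fully abstract and adequate. We apply the conditions to $\lambda$-theories, including $\beta$- and $\beta\eta$-conversion, and we obtain compositional, adequate and fully abstract encodings of PCF and System~F into the untyped $\pi$-calculus.
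\end{abstract}

\section{Introduction}

Since Milner's work on functions as processes \cite{Mil92}, the $\pi$-calculus has served as a metalanguage: a source language receives a semantics through a compositional translation $\enc{\cdot}$ into processes. The translation \emph{induces} an equality, which relates two terms when their images are behaviourally equivalent. The translation is \emph{fully abstract} for a given source equality if that is the equality it induces.

Induced equalities have been computed for particular encodings, mostly of the $\lambda$-calculus, and the answer has usually been an equality of trees. Milner's call-by-name encoding gives L\'evy--Longo trees \cite{San00}. Sangiorgi and Xu \cite{SX18} give general sufficient conditions for obtaining L\'evy--Longo or B\"ohm trees, and ask about $\eta$-B\"ohm trees, infinite $\eta$-expansions and call-by-value. Durier, Hirschkoff and Sangiorgi \cite{DHS18} obtain Lassen's trees for call-by-value. Sakayori and Sangiorgi \cite{SS25} obtain B\"ohm trees with infinite $\eta$.

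Contextual equivalences have been reached by giving something up. For PCF and System~F, types are used to forbid most process contexts \cite{BHY01,BHY05}. For the untyped $\lambda$-calculus, with a higher-order process calculus as target, the translated term is placed inside a top-level machine that plays the equivalence game \cite{BBL24}. If compositionality is dropped altogether, Parrow \cite{Par16} shows that a fully abstract translation exists as soon as the target has enough equivalence classes; see also \cite{GN16}.

We address the question behind these results: \emph{which equalities, on which languages, are induced by compositional encodings?} We use the notion of encoding of \cite{SX18} and ordinary weak bisimilarity, with no restriction on the observers. There are two main results.
\begin{enumerate}
\item For every language with binders, the induced equalities are exactly the $\Sigma^1_1$ congruences that are closed under renaming (Theorem~\ref{t:main}). The complexity bound is mild. On an effective operational semantics, conversions, contextual equivalences, bisimilarities and barbed congruences are all $\Sigma^1_1$.
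\item A fully abstract encoding can moreover be \emph{adequate}, in the sense that a process context can observe the results of programs, exactly when the observable is recognised by a recursively enumerable tree automaton that respects the equality (Theorem~\ref{t:adeq}). The condition holds for every language with a decidable observable, such as System~F, and for PCF. It fails for some languages with a semidecidable observable.
\end{enumerate}
In particular, $\beta$-conversion, $\beta\eta$-conversion and $\eta$-B\"ohm tree equality are all induced by encodings. The first result uses the matching operator. This cannot be avoided: without matching, no consistent recursively enumerable $\lambda$-theory is induced (Proposition~\ref{p:nomatch}). In the second result variables are treated as constants, and matching is not needed.

The difficulty is that the context encoding an operator $f$ must produce the behaviour of $f(M,N)$ from behaviours that determine $M$ and $N$ only up to a highly undecidable equality. In our construction the process for $M$ announces an arbitrary term $M'$ and then counts down from an ordinal. The count can go on for ever precisely when $M'$ equals $M$. Wrong announcements cannot be prevented, but they can be arranged so that they reveal nothing beyond the class of $M$.

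The use of tree ranks and of Harrison's ordering \cite{Har68} for such a purpose is due to Fokina, Friedman, Harizanov, Knight, McCoy and Montalb\'an \cite{FFH12}, who reduce every $\Sigma^1_1$ equivalence relation to isomorphism of computable trees. That weak bisimilarity is $\Sigma^1_1$-complete as a set is also known \cite{Srb03}. Those reductions read the whole syntax of their input. Our task is to obtain one that is computed by fixed process contexts and commutes with substitutions. The expressiveness theorem of de Simone \cite{dS85} is compositional, but concerns operators given in a particular rule format. We also borrow the device of hiding a computation in a silent loop that can always be restarted \cite{Phi93,BLT13}.

Our encodings are nondeterministic, may diverge, and communicate codes of terms. They settle what compositional encodings can achieve, and are not meant as implementations.

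\medskip\noindent\emph{Structure of the paper.}
Section~\ref{s:back} fixes notation, and Section~\ref{s:enc} states the two theorems. Sections~\ref{s:streams} and~\ref{s:canon} develop the tools. The theorems are proved in Sections~\ref{s:main} and~\ref{s:adeq}, and applied in Sections~\ref{s:lambda} and~\ref{s:typed}. Section~\ref{s:concl} lists open questions. The longer verifications are in the appendices.

\section{Background}\label{s:back}

A tilde denotes a finite tuple, and `r.e.' means recursively enumerable.

\subsection{Languages and theories}

A \emph{language with binders} has finitely many operators $f$, each with an arity $(m_1,\dots,m_n)$, $n\ge0$. Its terms, taken up to $\alpha$-conversion, are
\[ M ::= x \;\mid\; f(\ve x_1.M_1,\dots,\ve x_n.M_n), \]
where $\ve x_j$ consists of $m_j$ distinct variables, bound in $M_j$. The variables are enumerated as $v_0,v_1,\dots$. A \emph{renaming} is a map, not necessarily injective, from variables to variables. A \emph{theory} is an equivalence relation on terms that is preserved by the operators and by renamings. The $\lambda$-calculus is a language with binders, and every $\lambda$-theory is a theory.

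A \emph{first-order language} has a decidable, possibly infinite, set of operators, each with a computable number of arguments. Its terms contain no variables, and a theory is just a congruence. Any language has such a presentation, in which each variable is a constant and each binder, such as $\lambda x$, is an operator. For a typed language we take one operator for each instance of a typing rule. A set $O$ of terms, the \emph{observable}, determines a \emph{contextual equivalence}. It relates $M$ and $N$ when, for all contexts $\mathcal C$, we have $\mathcal C[M]\in O$ iff $\mathcal C[N]\in O$.

\subsection{The asynchronous $\pi$-calculus with matching}

Processes and abstractions are those of \cite{SX18}, with matching added:
\[
P ::= \mathbf 0 \;\big|\; a(\ve b).P \;\big|\; \snd a{\ve b} \;\big|\; P_1\mid P_2 \;\big|\; \res aP \;\big|\; {!a(\ve b).P} \;\big|\; [a=b]P
\qquad F ::= (\ve a)P .
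\]
We write $((\ve a)P)\ap{\ve b}$ for $P\{\ve b/\ve a\}$. As usual a sorting keeps arities consistent; no other types are used. We use the early transition system \cite{SW01}, and write $P\Downarrow$ if $P$ can perform a visible action after some $\tau$-steps.

Weak early bisimilarity is $\wb$. The \emph{expansion} preorder $\gex$ is the largest weak bisimulation in which each step of the left process is answered by at most one step, and each step of the right process by at least one step. We write $P\approx Q$ if $P\sigma\wb Q\sigma$ for all substitutions $\sigma$. The relations $\gtrsim$ and $\sim$ are obtained likewise from $\gex$ and from strong bisimilarity. Abstractions are related when all their instances are. The dotted relations are preserved by parallel composition and restriction, and the undotted ones by all contexts. Without matching, $\approx$ coincides with the ground bisimilarity used in \cite{SX18}. These facts can be found in \cite{SW01}.

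Finite internal choice is $\bigoplus_jP_j\df\res k(\overline k\mid\prod_jk.P_j)$, with $k$ fresh, and $\tau.P$ is the case of one summand. The \emph{trigger} at $g$ is $\Tr_g\df(\ve y)\snd g{\ve y}$. Besides structural congruence we use the following standard laws.
\begin{itemize}
\item[(L1)] $\tau.P\gtrsim P$. Also $\res a(\snd a{\ve b}\mid a(\ve c).P)\sim\tau.P\{\ve b/\ve c\}$ if $a$ is not free on the right.
\item[(L2)] Let $I$ be a parallel composition of inputs with subjects in $\ve a$. Then $\res{\ve a}I\sim\mathbf0$ and $\res{\ve a}(I\mid\bigoplus_jP_j)\sim\bigoplus_j\res{\ve a}(I\mid P_j)$. If $b\notin\ve a$ and $\ve c$ is fresh for $I$ and $\ve a$, then $\res{\ve a}(I\mid b(\ve c).P)\sim b(\ve c).\res{\ve a}(I\mid P)$.
\item[(L3)] $\res g(C[\Tr_g]\mid{!g(\ve y).G\ap{\ve y}})\gtrsim C[G]$, if $g$ is fresh for $C$ and $G$, and $C$ binds no free name of $G$.
\item[(L4)] Finitely many mutually recursive definitions $K\ap{\ve a}\df P$ can be expressed with private replications in such a way that $K\ap{\ve a}\sim\tau.P$.
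\end{itemize}
The last two follow from the distributivity laws for private replications \cite{SW01}. The auxiliary names bound in our contexts are always chosen so as to avoid capture.

\subsection{$\Sigma^1_1$ relations and ranks}

A relation is $\Sigma^1_1$ if it can be defined by an existential quantifier over sets of integers followed by an arithmetical formula.

Given a binary relation $\rhd$, the \emph{rank} of $a$ is $\infty$ if an infinite $\rhd$-chain starts at $a$. Otherwise it is the least ordinal greater than the ranks of all $b$ with $a\rhd b$. Let $\Rk$ consist of the computable ordinals and a top element $\infty$. We set $\infty+1=\infty$ and write $\beta\prec\alpha$ for $\beta+1\le\alpha$. Thus $\prec$ is the strict order, except that $\infty\prec\infty$. We need two classical facts.
\begin{itemize}
\item[(R1)] If $E$ is a $\Sigma^1_1$ relation on terms, there are uniformly decidable nonempty trees $\mathcal T(M,N)$ of finite sequences of integers such that $M\E N$ iff $\mathcal T(M,N)$ has an infinite branch. Under the parent--child relation, every node of a decidable tree has its rank in $\Rk$ \cite[Chapter~16]{Rog67}.
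\item[(R2)] There is a decidable linear order $<_H$ on the integers that is not well founded and whose well-founded part has order type $\omega_1^{CK}$, the first noncomputable ordinal \cite{Har68}. Hence every $\alpha\in\Rk$ is the rank of an element under $>_H$, and the elements below one of rank $\alpha$ have exactly the ranks $\beta\prec\alpha$.
\end{itemize}

\section{Encodings and full abstraction}\label{s:enc}

\begin{definition}[encoding]
An \emph{encoding} of a language with binders maps terms to unary abstractions. Variables are identified with the names of one sort. As in \cite{SX18}, the map must be
\begin{enumerate}
\item \emph{compositional}: for each $f$ and $\ve x_1,\dots,\ve x_n$ there is a context $C$ such that, for all $\ve M$, $\enc{f(\ve x_1.M_1,\dots,\ve x_n.M_n)}=C[\enc{M_1},\dots,\enc{M_n}]$;
\item \emph{uniform}: $\enc{M\sigma}=\enc M\sigma$ for all renamings $\sigma$, and the free names of $\enc M$ are free variables of $M$.
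\end{enumerate}
An encoding of a first-order language is given by a computable family of contexts $C_f$ without free names, through $\enc{f(M_1,\dots,M_n)}=C_f[\enc{M_1},\dots,\enc{M_n}]$.
\end{definition}

\begin{definition}[full abstraction, adequacy]
An encoding \emph{induces} a relation $E$, or is \emph{fully abstract} for it, if $M\E N$ is equivalent to $\enc M\approx\enc N$. It is \emph{adequate} for a set $O$ of terms if there is a process context $D$ such that $M\in O$ is equivalent to $D[\enc M]\Downarrow$.
\end{definition}

\begin{theorem}[full abstraction]\label{t:main}
A relation on the terms of a language with binders is induced by an encoding if and only if it is a $\Sigma^1_1$ theory.
\end{theorem}

For adequacy we need tree automata with infinitely many states. They may also be read as type assignment systems, with states as types.

\begin{definition}[automaton]
An \emph{automaton} on a first-order language is an r.e.\ set of rules $f(u_1,\dots,u_n)\to u$, where the \emph{states} $u_j,u$ are integers. The sets of terms $L_u$ are the least ones such that, for each rule, $M_j\in L_{u_j}$ for all $j$ implies $f(\ve M)\in L_u$. The automaton \emph{recognises} $L_0$. It \emph{respects} an equivalence $E$ if each $L_u$ is a union of $E$-classes.
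\end{definition}

\begin{theorem}[full abstraction with adequacy]\label{t:adeq}
Let $E$ be a relation and $O$ a set of terms in a first-order language. The following are equivalent.
\begin{enumerate}
\item Some encoding induces $E$ and is adequate for $O$.
\item Some encoding without matching induces $E$ and is adequate for $O$.
\item $E$ is a $\Sigma^1_1$ congruence, and some automaton respects $E$ and recognises $O$.
\end{enumerate}
\end{theorem}

With $O=\emptyset$ the condition on automata is void, and we get the first-order form of Theorem~\ref{t:main}. One direction of that theorem is easy.

\begin{lemma}\label{l:nec}
The relation induced by an encoding, of either kind, is a $\Sigma^1_1$ theory.
\end{lemma}
\begin{proof}
It is a theory because $\approx$ is preserved by contexts and substitutions. The relation $\approx$ is $\Sigma^1_1$, since it asserts the existence of a bisimulation containing all instances of a pair. It remains to see that encodings are computable, which is immediate in the first-order case.

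With binders, $\enc x=\enc{v_0}\{x/v_0\}$. For each $f$ fix one choice of bound variables and its context. Given $M=f(\dots)$, take a permutation $\sigma$ such that none of these variables is free in $M\sigma$. After $\alpha$-conversion, $\enc{M\sigma}$ is obtained from the fixed context and the encodings of smaller terms, and $\enc M=\enc{M\sigma}\sigma^{-1}$.
\end{proof}

\section{Streams and transducers}\label{s:streams}

Most of the construction takes place in a simple model of nondeterministic streams over the letters $0,1,2$. This section relates the model to processes.

\begin{definition}[stream system]
A \emph{stream system} is a set of states, each of which is either \emph{silent}, with any set of transitions $s\to s'$, or \emph{emitting}, with a single transition $s\xrightarrow{i}s'$ for a letter $i$. We write $\Rightarrow$ for $\to^*$. For a word $w$, the state $w\cdot s$ emits the letters of $w$ and becomes $s$.

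\emph{Delay bisimilarity} $\simeq$ is the largest symmetric relation such that, whenever $s\simeq t$,
\begin{enumerate}
\item $s\to s'$ implies $t\Rightarrow t'$ for some $t'\simeq s'$;
\item $s\xrightarrow is'$ implies $t\Rightarrow\xrightarrow it'$ for some $t'\simeq s'$.
\end{enumerate}
\end{definition}

The relation $\simeq$ is an equivalence. No silent steps are allowed after the letter in (2), because our processes wait for a new request after each letter.

We prove equivalences by means of \emph{foldings}. A folding is a map $\varphi$ between stream systems such that:
\begin{itemize}
\item[(F1)] $\kappa\to\kappa'$ implies $\varphi\kappa=\varphi\kappa'$ or $\varphi\kappa\to\varphi\kappa'$, and $\kappa\xrightarrow i\kappa'$ implies $\varphi\kappa\xrightarrow i\varphi\kappa'$;
\item[(F2)] $\varphi\kappa\to s$ implies $\kappa\Rightarrow\kappa'$, and $\varphi\kappa\xrightarrow is$ implies $\kappa\Rightarrow\xrightarrow i\kappa'$, in both cases for some $\kappa'$ with $\varphi\kappa'=s$.
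\end{itemize}
Clearly $\kappa\simeq\varphi\kappa$.

A stream is represented by an abstraction on three names $\ve c=c_0,c_1,c_2$. It emits $i$ by sending at $c_i$ a name where the next request will be accepted:
\[ \out_i(A)\df(\ve c)\,\res q\big(\snd{c_i}q\mid q(\ve c).A\ap{\ve c}\big). \]

\begin{definition}[realisation]
An \emph{implementation} of a finitely branching stream system is a family of abstractions $A_s$, without free names and without matching, such that
\[
A_s\ap{\ve c}\gtrsim\textstyle\bigoplus_{s\to s'}A_{s'}\ap{\ve c}\quad\text{if $s$ is silent},
\qquad A_s\gtrsim\out_i(A_{s'})\quad\text{if }s\xrightarrow is'.
\]
An abstraction \emph{realises} a state $t$, of any stream system, if it is $A_s$ for some implementation and some $s\simeq t$.
\end{definition}

\begin{lemma}\label{l:real}
Let $A$ realise $s$ and $B$ realise $t$. If $s\simeq t$ then $A\approx B$. If $A\ap{\ve c}\wb B\ap{\ve c}$ for distinct names $\ve c$, then $s\simeq t$.
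\end{lemma}

\begin{definition}[transducer]
A \emph{transducer} $T$ with $n$ arguments has control states, coded by integers, among which an initial state $e_{\mathrm{in}}$. A computable function assigns one of the instructions below to each control state $e$. Given states $\ve s$ of a stream system, $T(\ve s)$ is the state $(e_{\mathrm{in}},\ve s)$ of the system of reachable configurations $(e,\ve t)$, whose transitions are as follows.
\begin{itemize}
\item \textsf{choose} $W$, where $W$ is an r.e.\ set given by an index: $(e,\ve t)\to(e',\ve t)$ for each $e'\in W$. With $W=\emptyset$ the transducer \emph{stops}.
\item \textsf{open} $j;e'$: $(e,\ve t)\to(e',\ve t[j:=s_j])$. This starts a new copy of argument $j$.
\item \textsf{read} $j;e_0,e_1,e_2$: if $t_j\to t'$ then $(e,\ve t)\to(e,\ve t[j:=t'])$, and if $t_j\xrightarrow it'$ then $(e,\ve t)\to(e_i,\ve t[j:=t'])$.
\item \textsf{write} $i;e'$: $(e,\ve t)\xrightarrow i(e',\ve t)$.
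\end{itemize}
\end{definition}

\begin{lemma}[transducers as contexts]\label{l:trans}
From a transducer $T$ one can compute a context $C_T$ such that $C_T[\ve A]$ realises $T(\ve s)$ whenever each $A_j$ realises $s_j$. The context has no free names, no matching, and no names of the sort of variables.
\end{lemma}

The proofs of both lemmas are in Appendix~\ref{a:streams}. For the second, $T$ is simulated by a counter machine, which is then written as a process. An infinite choice is made by guessing a candidate and testing it. The machine may abandon the attempt up to the last step, so no intermediate state is distinguishable from the one before the choice.

\section{Streams from theories}\label{s:canon}

Fix a $\Sigma^1_1$ theory $E$, on a language of either kind, and trees $\mathcal T(M,N)$ as in (R1). For $\alpha\in\Rk$, let $E_\alpha$ be the least theory containing all pairs $(M,N)$ such that the root of $\mathcal T(M,N)$ has rank at least $\alpha$. The theories $E_\alpha$ decrease as $\alpha$ grows, and $E_\infty=E$. In particular $E\subseteq E_\alpha$ for all $\alpha$.

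\subsection{Clocks}

A \emph{clock} is a tuple $\chi=(h;(M_1,N_1,\xi_1),\dots,(M_m,N_m,\xi_m))$, where $m\ge0$, $h$ is an integer, and $\xi_j$ is a node of $\mathcal T(M_j,N_j)$. Its \emph{rank} $|\chi|$ is the minimum of the rank of $h$ in Harrison's order and the ranks of the $\xi_j$. We write $\chi\rhd\chi'$ if $\chi'$ is obtained by replacing $h$ with some $h'<_Hh$ and each $\xi_j$ with one of its children. The clock \emph{certifies} $(M,N)$ if all the $\xi_j$ are roots and $(M,N)$ is in the least theory containing the pairs $(M_j,N_j)$. The relation $\rhd$ is decidable and certification is r.e.

\begin{lemma}\label{l:clock}
\begin{enumerate}
\item Every $\alpha\in\Rk$ is the rank of a clock.
\item The clocks $\chi'$ with $\chi\rhd\chi'$ have exactly the ranks $\beta\prec|\chi|$.
\item $M\Ea\alpha N$ iff some clock of rank $\alpha$ certifies $(M,N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
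(1) Take $m=0$ and use (R2).

(2) The rank of each component decreases with respect to $\prec$, hence so does the minimum. Conversely let $\beta\prec|\chi|$. Each $\xi_j$ has a child of rank at least $\beta$, and by (R2) some $h'<_Hh$ has rank exactly $\beta$.

(3) The pairs in a certifying clock of rank $\alpha$ are generators of $E_\alpha$. Conversely a derivation of $M\Ea\alpha N$ uses finitely many generators. Take these, with their roots, and an $h$ of rank $\alpha$.
\end{proof}

\subsection{The stream of a term}

Let $\code N$ be the word $1^k2$, where $k$ is the G\"odel number of $N$. We define a stream system with silent states $\Cd_\alpha$, $\Ff_\alpha$ and $\St(M)$, and we write $\Tt_\alpha$ for the emitting state $0\cdot\Cd_\alpha$:
\[
\begin{array}{ll}
\Cd_\alpha\to\Cd_{\beta+1},\quad \Cd_\alpha\to\Tt_\beta & \text{for all }\beta\prec\alpha,\\[2pt]
\Ff_\alpha\to\Tt_\alpha,\quad \Ff_\alpha\to1\cdot\Cd_0, & \\[2pt]
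\St(M)\to\code N\cdot\Tt_\alpha & \text{whenever }M\Ea\alpha N,\\[2pt]
\St(M)\to\code N\cdot\Ff_\alpha & \text{for all $N$ and $\alpha$.}
\end{array}
\]
Thus $\Cd_\alpha$ counts down from $\alpha$, emitting a $0$ at each step, and $\Cd_0$ is inactive. The state $\St(M)$ announces a term. The announcement is either \emph{true} to degree $\alpha$, or \emph{false}. A false announcement is recognised by the possibility of emitting $1$ next.

The moves to $\Cd_{\beta+1}$ account for a context that has advanced only some of its arguments. False announcements are needed for variables: matching can confirm that two names are equal, but a claim that they differ can only be refuted. Since every term makes all false announcements, these carry no information.

\begin{lemma}\label{l:canon}
$\St(M)\simeq\St(N)$ iff $M\E N$.
\end{lemma}
\begin{proof}
If $M\E N$ then the two states have the same successors, because $E\subseteq E_\alpha$.

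Conversely, $\St(M)$ can emit $\code M$ and reach $\Tt_\infty$. So $\St(N)$ can emit $\code M$ and reach, with no further silent step, a state $s\simeq\Tt_\infty$. As $\Tt_\infty$ cannot emit $1$, the state $s$ is not of the form $\Ff_\alpha$. Hence $s=\Tt_\alpha$ with $N\Ea\alpha M$. Since $\Tt_\infty$ can emit infinitely many letters, so can $\Tt_\alpha$. This gives an infinite $\prec$-descending sequence from $\alpha$, so $\alpha=\infty$.
\end{proof}

\subsection{Operations on streams}

A function $\Phi$ on terms is \emph{compatible} if, for every theory $E'$, it maps $E'$-related arguments to $E'$-related results.

\begin{lemma}[operators]\label{l:op}
From a computable compatible $n$-ary function $\Phi$ one can compute a transducer $T_\Phi$ such that $T_\Phi(\St(M_1),\dots,\St(M_n))\simeq\St(\Phi(M_1,\dots,M_n))$ for all $\ve M$.
\end{lemma}

For a word $\mathbf b$ over $\{0,1\}$, let $\var(\mathbf b)$ be $v_i$ if the first $1$ of $\mathbf b$ is in position $i\ge1$, and $v_0$ if there is no $1$. The \emph{probe} $\Pb_{\mathbf b}$ is defined by $\Pb_\varepsilon=2\cdot\Cd_0$ and
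\[ \Pb_{\mathbf b0}\to0\cdot\Pb_{\mathbf b},\qquad \Pb_{\mathbf b1}\to0\cdot\Pb_{\mathbf b},\qquad \Pb_{\mathbf b1}\to1\cdot\Pb_{\mathbf b}. \]
It reports, backwards, any word obtained from $\mathbf b$ by turning some $1$'s into $0$'s.

\begin{lemma}[variables]\label{l:var}
For a language with binders there is a transducer $T_{\var}$ such that $T_{\var}(\Pb_{\mathbf b})\simeq\St(\var(\mathbf b))$ for all $\mathbf b$.
\end{lemma}

The two lemmas are proved together in Appendix~\ref{a:op}. Intuitively, $T_\Phi$ collects announcements $\ve N$ from its arguments. It then picks a term $N$ and a clock certifying $(\Phi(\ve N),N)$, announces $N$, and counts the clock down in step with the arguments. The count has the minimum $\alpha$ of the ranks involved. This is the right rank because $E_\alpha$ is a theory. By Lemma~\ref{l:clock}(2), the behaviour during the count depends on the rank alone.

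\section{The encoding}\label{s:main}

We now prove Theorem~\ref{t:main}. Fix a $\Sigma^1_1$ theory $E$ on a language with binders. The stream $\St(M)$ mentions the G\"odel numbers of the free variables of $M$, which a uniform encoding cannot know. We therefore let the observer number the variables, by supplying a list of them.

For a list $\ve z$ of variables, possibly with repetitions, let $\rho_{\ve z}$ send $x$ to $v_i$ if the first occurrence of $x$ in $\ve z$ is in position $i$, and to $v_0$ if $x\notin\ve z$. For an operator $f$ of arity $(m_1,\dots,m_n)$ put
\[ f^*(N_1,\dots,N_n)\df f(\ve y_1.N_1\theta_1,\dots,\ve y_n.N_n\theta_n). \]
Here $\theta_j$ fixes $v_0$, sends $v_{m_j+i}$ to $v_i$ for $i\ge1$, and sends $v_1,\dots,v_{m_j}$ to distinct variables $\ve y_j$ whose indices are positive and larger than those of the free variables of $N_j$. The function $f^*$ is computable. It is compatible, since the same $\ve y_j$ may be used for two related terms. By inspection of each free variable,
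\begin{equation}\label{e:star}
f^*(M_1\rho_{\ve x_1\ve z},\dots,M_n\rho_{\ve x_n\ve z})=f(\ve x_1.M_1,\dots,\ve x_n.M_n)\rho_{\ve z}.
\end{equation}

\subsection{Objects}

A term is encoded as an object with two methods. One extends the list of variables, and the other runs the stream. Let $S$ be a context with $n$ holes, and $U_z$ a context with one hole, possibly repeated, and a free name $z$. Define
\begin{align*}
K\ap{\ve g,p}\df\res{a,b}\big(&\snd p{a,b}\mid b(\ve c).S[\Tr_{g_1},\dots,\Tr_{g_n}]\ap{\ve c}\\
&\mid a(z,p').\res{\ve g'}(K\ap{\ve g',p'}\mid\textstyle\prod_j{!g'_j(\ve y).U_z[\Tr_{g_j}]\ap{\ve y}})\big),\\
\Obj_{S,U}[\ve G]\df(p)\res{\ve g}\big(&K\ap{\ve g,p}\mid\textstyle\prod_j{!g_j(\ve y).G_j\ap{\ve y}}\big).
\end{align*}
Let $U_z[\ve G]$ be the result of applying $U_z$ to each $G_j$. By (L4) and (L3),
\begin{equation}\label{e:obj}
\Obj_{S,U}[\ve G]\ap p\gtrsim\res{a,b}\big(\snd p{a,b}\mid b(\ve c).S[\ve G]\ap{\ve c}\mid a(z,p').\Obj_{S,U}[U_z[\ve G]]\ap{p'}\big).
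\end{equation}
The methods are invoked by the contexts
\[
\Push_z[G]\df(p)\res r(G\ap r\mid r(a,b).\snd a{z,p}),\qquad
\Run[G]\df(\ve c)\res r(G\ap r\mid r(a,b).\snd b{\ve c}).
\]
For $\ve z=z_1,\dots,z_k$ we write $U_{\ve z}[G]$ for $U_{z_k}[\cdots U_{z_1}[G]\cdots]$, and similarly $\Push_{\ve z}[G]$. From \eqref{e:obj}, (L1) and (L2) we get $\Push_z[\Obj_{S,U}[\ve G]]\gtrsim\Obj_{S,U}[U_z[\ve G]]$, and then
\begin{equation}\label{e:run}
\Run[\Push_{\ve z}[\Obj_{S,U}[\ve G]]]\gtrsim S[U_{\ve z}[\ve G]].
\end{equation}

\begin{definition}[the encoding]\label{d:theenc}
We set $\enc M\df\Obj_{S,U}[\ve G]$, with the following data.
\begin{itemize}
\item If $M=x$, there is one parameter $G=\out_2((\ve c)\mathbf0)$, and
\[ S=C_{T_{\var}},\qquad U_z=(\ve c)\res k\big(\overline k\mid k.\out_0([\cdot])\ap{\ve c}\mid[x=z]k.\out_1([\cdot])\ap{\ve c}\big). \]
\item If $M=f(\ve x_1.M_1,\dots,\ve x_n.M_n)$, then $G_j=(p)\res{\ve x_j}\Push_{\ve x_j}[\enc{M_j}]\ap p$, and
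\[ S=C_{T_{f^*}}[\Run[\cdot]_1,\dots,\Run[\cdot]_n],\qquad U_z=\Push_z. \]
\end{itemize}
\end{definition}

This map is compositional. It is uniform because a variable is used only as a name, and binders become restrictions. With the data of $M$, put
\[ X_M^{\ve z}\df\Obj_{S,U}[U_{\ve z}[\ve G]],\qquad A_M^{\ve z}\df S[U_{\ve z}[\ve G]]. \]
These are the object and the stream obtained from $\enc M$ once $\ve z$ has been supplied.

\begin{lemma}\label{l:stream}
For all $M$ and $\ve z$ there is an abstraction $D_M^{\ve z}$ that realises $\St(M\rho_{\ve z})$ and satisfies $A_M^{\ve z}\ap{\ve c}\wb D_M^{\ve z}\ap{\ve c}$ for all $\ve c$.
\end{lemma}
\begin{proof}
Let $B_x^{\ve z}\df A_x^{\ve z}$. For $M=f(\ve x_1.M_1,\dots,\ve x_n.M_n)$, with each $\ve x_j$ chosen disjoint from $\ve z$, let $B_M^{\ve z}$ be $C_{T_{f^*}}$ with hole $j$ filled by $(\ve c)\res{\ve x_j}B_{M_j}^{\ve x_j\ve z}\ap{\ve c}$. By scope extrusion and \eqref{e:run},
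\[
\Run[\Push_{\ve z}[G_j]]\ap{\ve c}\sim\res{\ve x_j}\Run[\Push_{\ve x_j\ve z}[\enc{M_j}]]\ap{\ve c}\gtrsim\res{\ve x_j}A_{M_j}^{\ve x_j\ve z}\ap{\ve c}.
\]
Hence $A_M^{\ve z}\gtrsim B_M^{\ve z}$, by induction on $M$.

In $B_M^{\ve z}$, variables occur only in matchings and restrictions, and none is bound by an input. So each matching is permanently true or permanently false. Replace it by its body or by $\mathbf0$ accordingly, and drop the restrictions on variables, which are now vacuous. The result $D_M^{\ve z}$ satisfies $B_M^{\ve z}\ap{\ve c}\wb D_M^{\ve z}\ap{\ve c}$.

Let $\mathbf b$ be the word with a $1$ exactly in the positions where $\ve z$ has $x$. Then $D_x^{\ve z}$ is $C_{T_\var}$ applied to an abstraction that realises $\Pb_{\mathbf b}$, directly by the definition of $U_z$. Since $\var(\mathbf b)=x\rho_{\ve z}$, Lemmas~\ref{l:trans} and~\ref{l:var} show that $D_x^{\ve z}$ realises $\St(x\rho_{\ve z})$. For a compound term, $D_M^{\ve z}=C_{T_{f^*}}[D_{M_1}^{\ve x_1\ve z},\dots,D_{M_n}^{\ve x_n\ve z}]$. This realises $\St(M\rho_{\ve z})$ by induction, Lemmas~\ref{l:trans} and~\ref{l:op}, and \eqref{e:star}.
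\end{proof}

\subsection{Soundness and completeness}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:nec} it remains to show that the encoding of Definition~\ref{d:theenc} induces $E$.

\emph{Soundness.} Suppose $\enc M\approx\enc N$, and let $\ve z$ list the free variables of $M$ and $N$. By congruence and \eqref{e:run}, $A_M^{\ve z}\approx A_N^{\ve z}$. Lemmas~\ref{l:stream}, \ref{l:real} and~\ref{l:canon} give $M\rho_{\ve z}\E N\rho_{\ve z}$. Renaming each $v_i$ back to $z_i$ gives $M\E N$.

\emph{Completeness.} If $M\E N$ then $M\rho_{\ve z}\E N\rho_{\ve z}$ for every $\ve z$. The same three lemmas give $A_M^{\ve z}\ap{\ve c}\wb A_N^{\ve z}\ap{\ve c}$ for all $\ve c$, and therefore
\begin{equation}\label{e:same}
b(\ve c).A_M^{\ve z}\ap{\ve c}\wb b(\ve c).A_N^{\ve z}\ap{\ve c}.
\end{equation}
Write $W_M^{\ve z}(a)$ for $a(z,p').X_M^{\ve zz}\ap{p'}$. Let $\mathcal R$ relate $P$ and $Q$ when
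\[
P\gex P_0\df\res{\ve d}(R\mid W_M^{\ve z}(a)),\qquad Q\gex Q_0\df\res{\ve d}(R'\mid W_N^{\ve z}(a))
\]
for some $\ve d,\ve z,a$, some $R\wb R'$ and some $M\E N$. This relation is symmetric. We show that it is a bisimulation.

A step of $P$ is answered by at most one step of $P_0$, and the weak transitions of $Q_0$ are answered by $Q$. So it suffices to answer each step of $P_0$ by a weak transition of $Q_0$, with derivatives in $\mathcal R$. A step of $R$ alone is answered by $R'$. In any other step, $W_M^{\ve z}(a)$ receives names $z,p'$, either from outside or from $R$. Then $W_N^{\ve z}(a)$ can receive the same names, from outside or from $R'$ respectively, and the residuals of $R$ and $R'$ are bisimilar. By \eqref{e:obj},
\[
X_M^{\ve zz}\ap{p'}\gtrsim\res{a',b}\big(\snd{p'}{a',b}\mid b(\ve c).A_M^{\ve zz}\ap{\ve c}\mid W_M^{\ve zz}(a')\big),
\]
and likewise for $N$. Move the restrictions to the top, and add the first two components to the residuals of $R$ and $R'$. These remain bisimilar by \eqref{e:same}, so the derivatives are in $\mathcal R$.

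By \eqref{e:obj} and \eqref{e:same}, $\mathcal R$ contains $(\enc M\ap p,\enc N\ap p)$ whenever $M\E N$. These pairs are closed under substitutions, because the encoding is uniform and $E$ is closed under renaming. Hence $\enc M\approx\enc N$.
\end{proof}

\section{Conditions for adequacy}\label{s:adeq}

The stream $\St(M)$ reveals the class of $M$ only in the limit. An adequate encoding must also deliver results in finite time. Theorem~\ref{t:adeq} says that the finite behaviours of an encoding amount to an automaton.

\begin{proof}[Proof of Theorem~\ref{t:adeq}]
The implication from (2) to (1) is trivial.

\emph{From (3) to (2).} By adding a state we may assume that every term is in some $L_u$. Let $\mathsf L(M)$ be the silent state whose successors are the states $1^u2\cdot\Cd_0$ with $M\in L_u$. It depends only on the $E$-class of $M$.

Let $T'_f$ be the following transducer. It opens each argument and reads from it a word $1^{u_j}2$. It then chooses either to start again, or to commit to some $u$ such that $f(\ve u)\to u$ is a rule. In the second case it writes $1^u2$ and stops. Run $T'_f$ on $\mathsf L(M_1),\dots,\mathsf L(M_n)$. Map each configuration before the commitment to $\mathsf L(f(\ve M))$, and each later one to $w\cdot\Cd_0$, where $w$ remains to be written. This is a folding, since before the commitment it is always possible to finish reading and start again.

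Let $T_f$ be given by Lemma~\ref{l:op} for the function $\ve M\mapsto f(\ve M)$. Define
\begin{align*}
\mathrm{Pair}[A,B]&\df(p)\res{a,b}(\snd p{a,b}\mid a(\ve c).A\ap{\ve c}\mid b(\ve c).B\ap{\ve c}),\\
\mathrm{Fst}[G]&\df(\ve c)\res r(G\ap r\mid r(a,b).\snd a{\ve c}),
\end{align*}
and $\mathrm{Snd}$ symmetrically. By (L1) and (L2) these contexts are projections up to $\gtrsim$. The encoding is given by
\[
C_f\df\mathrm{Pair}\big[\,C_{T_f}[\mathrm{Fst}[\cdot]_1,\dots,\mathrm{Fst}[\cdot]_n],\ C_{T'_f}[\mathrm{Snd}[\cdot]_1,\dots,\mathrm{Snd}[\cdot]_n]\,\big].
\]
By induction and Lemma~\ref{l:trans}, $\enc M\gtrsim\mathrm{Pair}[A_M,B_M]$, where $A_M$ realises $\St(M)$ and $B_M$ realises $\mathsf L(M)$. If $M\E N$, then both components are bisimilar, so $\enc M\approx\enc N$. If $\enc M\approx\enc N$, then $A_M\approx A_N$, so $M\E N$ by Lemmas~\ref{l:real} and~\ref{l:canon}. Finally take $D\df\res{\ve c}(\mathrm{Snd}[\cdot]\ap{\ve c}\mid c_2(q).\overline o)$. Then $D[\enc M]\Downarrow$ iff $\mathsf L(M)$ can emit $2$ as its first letter, that is, iff $M\in L_0=O$.

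\emph{From (1) to (3).} By Lemma~\ref{l:nec}, $E$ is a $\Sigma^1_1$ congruence. Put $\Sv_g(M)\df{!g(p).\enc M\ap p}$. The states of the automaton are codes of pairs $(g,w)$, where $w$ is a finite sequence of visible actions in which each extruded name differs from $g$ and from all earlier names. Let $Z_{g,w}$ be the set of terms $M$ such that $\Sv_g(M)$ has the weak trace $w$. It is a union of $E$-classes. By (L3), for fresh $\ve g$,
\[
\Sv_g(f(\ve M))\approx\res{\ve g}\big({!g(p).C_f[\Tr_{g_1},\dots,\Tr_{g_n}]\ap p}\mid\textstyle\prod_j\Sv_{g_j}(M_j)\big).
\]
Enumerate all $f,\ve M,g,\ve g$ and all finite computations of the right-hand side in which each name extruded by a component differs from $g,\ve g$ and from all names in earlier actions of the components. By $\alpha$-conversion, every trace $w$ as above of $\Sv_g(f(\ve M))$ arises from such a computation. If the computation has trace $w$, and $\Sv_{g_j}(M_j)$ performs the visible actions $w_j$ in it, take the rule
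\[ f((g_1,w_1),\dots,(g_n,w_n))\to(g,w). \]

Suppose that $M'_j\in Z_{g_j,w_j}$ for all $j$. Then the computation can be replayed with $\ve M'$ in place of $\ve M$. Indeed, the transition rules for parallel composition and restriction consult only the labels of the components and, in side conditions, their free names. The free names of a derivative of $\Sv_{g_j}(M'_j)$ are among $g_j$ and the names in its past actions, so the side conditions still hold. Thus $f(\ve M')\in Z_{g,w}$. Conversely, every member of $Z_{g,w}$ is obtained from some rule, by construction. By induction on terms, $L_{(g,w)}=Z_{g,w}$.

The same replay argument applies to $\res g(D[\Tr_g]\mid\Sv_g(M))\approx D[\enc M]$. It shows that $O$ is the union of the sets $Z_{g,w}$ over an r.e.\ set of states, namely the contributions of $\Sv_g(M)$ to computations that end in a visible action. Add a new state $0$, and copy each rule that leads to one of these states into a rule that leads to $0$.
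\end{proof}

\section{Examples with $\lambda$-theories}\label{s:lambda}

We use the names of $\lambda$-theories in \cite{Bar84,IMP19}.

\begin{corollary}\label{c:lambda}
A $\lambda$-theory is induced by an encoding iff it is $\Sigma^1_1$. In particular, there are encodings that induce, on all open terms, each of the following:
\begin{enumerate}
\item $\beta$-conversion and $\beta\eta$-conversion;
\item the least sensible theory $\mathcal H$, and $\mathcal H\eta$;
\item B\"ohm tree equality extended with the $\eta$ rule, and equality of $\eta$-B\"ohm trees (Morris's theory $\mathcal H^+$).
\end{enumerate}
No encoding induces the theories $\lambda\omega$ and $\mathcal H\omega$ obtained with the $\omega$-rule.
\end{corollary}
\begin{proof}
The theories listed are arithmetical. The last two are $\Pi^1_1$-complete \cite{IS06,IS09}, hence not $\Sigma^1_1$.
\end{proof}

Sangiorgi and Xu asked how $\eta$-B\"ohm trees could be obtained, and suggested using types in the behavioural equivalence. By (3), plain bisimilarity suffices if the encoding is changed and matching is allowed.

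The choice of bisimilarity does matter. The may and must-termination equivalences of \cite{SX18} are $\Pi^0_2$, since barbs and termination are r.e. Hence under them no encoding induces $\mathcal H$, which is $\Sigma^0_2$-complete \cite[Section~16.1]{Bar84}. Matching matters too.

\begin{proposition}\label{p:nomatch}
No compositional and uniform encoding of the $\lambda$-calculus without matching induces a consistent r.e.\ $\lambda$-theory.
\end{proposition}
\begin{proof}
Suppose such an encoding induces $E$. Fix $x$, and let $Z$ be the set of terms $M$ with $M\E M\{y/x\}$ for $y$ fresh. This set is r.e.\ and closed under $\beta$-conversion. It contains $\lambda z.z$ and, by consistency, does not contain $x$.

Without matching, $\approx$ is ground bisimilarity. Say that $M$ \emph{shows} $x$ if some sequence of ground transitions of $\enc M\ap p$, with fresh bound names, has $x$ free in a label. This property is r.e. If $M$ shows $x$ then $M\notin Z$, because $x$ is not free in $\enc{M\{y/x\}}$. If it does not, then $\enc M\ap p\approx\res x\enc M\ap p$. Applying $\{y/x\}$ leaves the right-hand side unchanged, so $\enc{M\{y/x\}}\approx\enc M$ and $M\in Z$.

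Thus $Z$ is decidable. This contradicts Scott's theorem that no nontrivial set of terms closed under conversion is decidable \cite[Theorem~6.6.2]{Bar84}.
\end{proof}

Theorem~\ref{t:main} is not tied to functional languages. A calculus with several syntactic categories is covered by putting all ill-formed terms in one class. For instance, the monadic $\pi$-calculus with mixed choice, under its bisimulation congruence, has a compositional, uniform and fully abstract encoding into our asynchronous calculus. This does not conflict with the separation theorem of Palamidessi \cite{Pal03}, which requires, among other things, that parallel composition be translated as parallel composition. It does show that compositionality, uniformity and full abstraction together cannot separate any $\Sigma^1_1$ theory from the asynchronous $\pi$-calculus with matching.

\section{Examples with adequacy}\label{s:typed}

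In this section $E$ is the contextual equivalence of an r.e.\ observable $O$. It is arithmetical, so only the automaton is at issue. The sets $\{M:\mathcal C[M]\in O\}$ respect $E$, but they do not suffice as states, because a rule must allow all its arguments to vary at once. We use maximal products instead.

\begin{lemma}\label{l:box}
Let $R$ be a decidable $n$-ary relation on a decidable set of terms, and let $\ve a\in R$. One can compute decision procedures for sets $U_j\ni a_j$ such that:
\begin{enumerate}
\item $U_1\times\dots\times U_n\subseteq R$;
\item if $b\in U_j$, and $R$ is closed under replacing $b$ by $b'$ in position $j$, then $b'\in U_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with the sets $\{a_j\}$. Run through all pairs $(j,b)$ in a fixed order, and add $b$ to the $j$-th set if the product of the resulting finite sets is contained in $R$. The limits $U_j$ are decidable and satisfy (1). For (2), each new tuple tested when $(j,b')$ is examined is obtained from a tuple of $U_1\times\dots\times U_n$ by replacing $b$ with $b'$. So the test succeeds.
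\end{proof}

\subsection{Terminating languages}

\begin{theorem}\label{t:dec}
If $O$ is decidable, there is an encoding without matching that is adequate for $O$ and fully abstract for its contextual equivalence. In particular this holds for System~F, with $O$ the closed Boolean terms that reduce to true.
\end{theorem}
\begin{proof}
We generate states, each carrying a decision procedure for a union of $E$-classes. State $0$ carries $O$. Let $u$ be a state carrying $U$. For each $f$ and $\ve M$ with $f(\ve M)\in U$, apply Lemma~\ref{l:box} to $R=f^{-1}(U)$ and $\ve M$. Create new states $u_j$ carrying the sets $U_j$, and add the rule $f(\ve u)\to u$. Since $E$ is a congruence, each $U_j$ is a union of $E$-classes, by Lemma~\ref{l:box}(2). By induction on terms, $L_u$ is the set carried by $u$. Now apply Theorem~\ref{t:adeq}.
\end{proof}

\subsection{PCF}

We take call-by-name PCF with fixed-point constants $Y$, and let $O$ be the set of programs that evaluate to $0$. The \emph{sort} of a term is its type together with its typing environment. A well-typed term is contextually equivalent only to terms of its own sort, as a context that discards it and returns $0$ is ill-typed on all others.

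Write $\sqsubseteq$ for the contextual preorder. A term is \emph{recursion-free} if $Y$ occurs only in subterms $Y(\lambda x.x)$. On such terms $O$ is decidable. A chain $N_0\sqsubseteq N_1\sqsubseteq\dots\sqsubseteq N$ \emph{approximates} $N$ if $\mathcal C[N]\in O$ implies $\mathcal C[N_k]\in O$ for some $k$. Operators preserve approximation. We use two classical facts \cite{Plo77,Mil77}, which extend to open terms through their $\lambda$-closures.
\begin{enumerate}
\item[(a)] Each $M$ is approximated by a computable chain of recursion-free terms $M^k$, obtained by unwinding $Y$.
\item[(b)] At each type there are computably given recursion-free closed terms $\psi_m$, the finite projections, such that $\psi_0M,\psi_1M,\dots$ approximates $M$. For fixed $m$, the terms $\psi_mM$ fall into finitely many $E$-classes.
\end{enumerate}
If $(N_k)$ approximates $N$, then $(\psi_mN_k)_k$ approximates $\psi_mN$ and is eventually constant up to $E$. Therefore
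\begin{equation}\label{e:stab}
\psi_mN_k\E\psi_mN\quad\text{for all large }k.
\end{equation}

\begin{theorem}\label{t:pcf}
PCF has an encoding without matching that is adequate and fully abstract for contextual equivalence.
\end{theorem}
\begin{proof}
Let $U$ be a decidable set of recursion-free terms of one sort, upward closed among such terms. Put
\[ B(m,U)\df\{M: a\sqsubseteq\psi_mM\text{ for some }a\in U\}. \]
This set is upward closed, hence a union of $E$-classes. A recursion-free $M$ belongs to it iff $\psi_mM\in U$, which is decidable. By \eqref{e:stab}, any chain that approximates a member of $B(m,U)$ contains a member. With (a), it follows that $B(m,U)$ is r.e., uniformly. The set $O$ has this form: take for $U$ its recursion-free members, and $m$ such that $\psi_m0$ evaluates to $0$.

We generate states carrying such sets, starting with $O$. Let $u$ carry $B$. For each constant $f\in B$ add the rule $f\to u$. For each other operator $f$, each integer $l$ and each recursion-free $\ve a$ with $f(\ve a)\in B$, apply Lemma~\ref{l:box} to $\ve a$ and the restriction of $f^{-1}(B)$ to recursion-free terms. The resulting sets $U_j$ are upward closed among these terms. Create states $u_j$ carrying $B(l,U_j)$, and add the rule $f(\ve u)\to u$.

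If $M_j\in B(l,U_j)$ for all $j$, then $b_j\sqsubseteq M_j$ for some $b_j\in U_j$. Since $f(\ve b)\in B$, we get $f(\ve M)\in B$. Conversely let $f(\ve M)\in B$. Then $f(\psi_lM_1,\dots,\psi_lM_n)\in B$ for some $l$. By \eqref{e:stab} there is $k$ such that the recursion-free terms $a_j\df\psi_lM_j^k$ satisfy $a_j\E\psi_lM_j$. For the rule created from $l$ and $\ve a$ we have $M_j\in B(l,U_j)$ for all $j$.

By induction on terms, $L_u$ is the set carried by $u$. Theorem~\ref{t:adeq} concludes the proof.
\end{proof}

There is no conflict with the undecidability of contextual equivalence in finitary PCF \cite{Loa01}, since the automaton has infinitely many states at a given type.

\subsection{A language with no adequate and fully abstract encoding}

The following example is an effective version of Floyd's argument on the order topology of regular open sets \cite{Flo55}. Let $G_e$ be the open subset of Cantor space $\mathbb X$ generated by the $e$-th r.e.\ set of binary words. Take constants $a_e$, a binary operator $f$, and the r.e.\ observable
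\[ O\df\{f(a_e,a_d):G_e\cap G_d\neq\emptyset\}. \]

\begin{proposition}
No encoding is both adequate for $O$ and fully abstract for its contextual equivalence.
\end{proposition}
\begin{proof}
If $G_e$ and $G_d$ have the same closure, then $a_e$ and $a_d$ are contextually equivalent. Suppose that an automaton as in Theorem~\ref{t:adeq} exists, and consider the last rule used to accept $f(a_e,a_e)$, where $G_e=\mathbb X$. It gives two families $\mathcal U,\mathcal V$ of effectively open sets, with r.e.\ sets of indices. Both contain $\mathbb X$, membership in each depends only on the closure, and every member of $\mathcal U$ meets every member of $\mathcal V$.

By the Rice--Shapiro theorem \cite{Rog67}, in a family of r.e.\ sets whose index set is r.e., each member has a finite subset in the family. So each member of $\mathcal U$ contains a clopen member of $\mathcal U$, and likewise for $\mathcal V$.

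Let $(x_k)$ be a computable dense sequence in $\mathbb X$. We compute clopen sets $\mathbb X=H_0\supseteq H_1\supseteq\cdots$ in $\mathcal U$ with $x_k\notin H_{k+1}$. The set $H_k\setminus\{x_k\}$ is effectively open and has closure $H_k$, so it is in $\mathcal U$. It therefore contains a clopen member $H_{k+1}$, which can be found by search.

The union of the complements of the $H_k$ is effectively open and dense, so it is in $\mathcal V$ and contains a clopen member of $\mathcal V$. By compactness, this member is disjoint from some $H_k$. This is a contradiction.
\end{proof}

\section{Conclusions and future work}\label{s:concl}

We have determined which equalities are induced, under weak bisimilarity, by compositional encodings into the asynchronous $\pi$-calculus. The table summarises the conditions, each of which is necessary and sufficient.

\begin{center}
\renewcommand{\arraystretch}{1.25}
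\begin{tabular}{|l|l|l|l|}
\hline
Language & Encoding & Matching & Condition on $E$\\\hline
with binders & compositional, uniform & needed & $\Sigma^1_1$ theory\\\hline
first-order & compositional & not needed & $\Sigma^1_1$ congruence\\\hline
first-order & compositional, & not needed & $\Sigma^1_1$ congruence, respected\\
 & adequate for $O$ & & by an automaton for $O$\\\hline
\end{tabular}
\end{center}

The tree equalities of \cite{San00,SX18,SS25} thus reflect properties of particular encodings; compositionality alone does not force them. Several questions remain. We have not treated adequacy and uniformity together. Our encodings depend on internal choice, and we have not characterised the theories induced by deterministic encodings. Finally, the encodings of Section~\ref{s:typed} evaluate programs by search. It would be interesting to know whether PCF has a compositional and fully abstract encoding into the untyped $\pi$-calculus that runs programs with polynomial overhead.

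\appendix

\section{The proofs for Section~\ref{s:streams}}\label{a:streams}

\begin{proof}[Proof of Lemma~\ref{l:real}]
By transitivity of $\simeq$, and taking a disjoint union, we may assume that $A=A_s$ and $B=A_t$ in one implementation. Consider the transition system with states $(s,\ve c)$ and $(s,q)$, and transitions
\[
(s,\ve c)\xrightarrow{\tau}(s',\ve c)\ \text{ if }s\to s',\qquad
(s,\ve c)\xrightarrow{\res q\snd{c_i}q}(s',q)\ \text{ if }s\xrightarrow is',\qquad
(s,q)\xrightarrow{q\ap{\ve c}}(s,\ve c).
\]
Let $N_s\ap{\ve c}$ be the right-hand side of the condition on $A_s\ap{\ve c}$ in the definition of implementation. Relate $P$ to $(s,\ve c)$ if $P\gex N_s\ap{\ve c}$, and to $(s,q)$ if $P\gex q(\ve c).A_s\ap{\ve c}$. The transitions of $N_s\ap{\ve c}$ and of $q(\ve c).A_s\ap{\ve c}$ are exactly those displayed, with related derivatives. So the relation is a weak bisimulation, and $A_s\ap{\ve c}\wb(s,\ve c)$.

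The pairs $((s,\ve c),(t,\ve c))$ and $((s,q),(t,q))$ with $s\simeq t$ form a weak bisimulation. As $\ve c$ is arbitrary and $A,B$ have no free names, this gives the first claim.

For the second, fix distinct names $\ve c$ and relate $s$ to $t$ when $(s,\ve c)\wb(t,\ve c)$. Silent steps are clearly matched. If $s\xrightarrow is'$, then $t\Rightarrow\xrightarrow it'$ with $(s',q)\wb(t',q)$, because $(t',q)$ has no $\tau$-steps. After the input of $\ve c$, each of $(s',\ve c)$ and $(t',\ve c)$ is bisimilar to a state silently reachable from the other. Two such states are bisimilar. So the relation is contained in $\simeq$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:trans}]
\emph{Step 1: transducers preserve $\simeq$.} If $\ve s\simeq\ve s'$, then relating $(e,\ve t)$ to $(e,\ve t')$ whenever $\ve t\simeq\ve t'$ gives a delay bisimulation between the systems of $T(\ve s)$ and $T(\ve s')$. The only case to check is \textsf{read}, where all steps of the answer $t'_j\Rightarrow t''$ or $t'_j\Rightarrow\xrightarrow it''$ are allowed by the instruction. So we may assume that $A_j=A_{s_j}$ in one implementation.

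\emph{Step 2: reduction to counters.} A \emph{counter transducer} is a finite labelled program with finitely many counters. Its instructions are increment, decrement with test for zero, binary choice, \textsf{open}, \textsf{read} and \textsf{write}. A control state consists of a label and the values of the counters. Counter programs compute all computable functions \cite{Min67}, so from $T$ we can build the following counter transducer $T'$.

It stores a control state $e$ of $T$, initially $e_{\mathrm{in}}$, and repeats a cycle that begins by computing the instruction of $e$. If this is \textsf{open}, \textsf{read} or \textsf{write}, it executes the instruction and stores the next state. If it is \textsf{choose} $W$, it guesses an integer $k$ by a loop of binary choices, and runs the enumeration of $W$ for $k$ steps. If step $k$ produces nothing, it begins a new cycle with $e$. If step $k$ produces $e'$, a final binary choice decides whether the new cycle begins with $e$ or with $e'$.

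Map a control state of $T'$ to $e$ until the simulated instruction, or the final choice in favour of $e'$, has been completed, and to the next state from then on. Leave the argument states unchanged. Condition (F1) is clear. For (F2), take a control state mapped to $e$. From it, silently and without touching the arguments, $T'$ can reach the instruction of $e$ or, in the case of \textsf{choose} $W$, the final choice for any given $e'\in W$. Hence $T'(\ve s)\simeq T(\ve s)$.

\emph{Step 3: processes.} Numerals are
\[
\mathrm{Num}_0\ap r\df r(y,y').\overline y,\qquad
\mathrm{Num}_{m+1}\ap r\df\res{r'}\big(r(y,y').\snd{y'}{r'}\mid\mathrm{Num}_m\ap{r'}\big).
\]
For each label $\ell$ we define a constant $K_\ell\ap{\ve r,\ve q,\ve c}$, with one name $r_j$ for each counter and one name $q_j$ for each argument. We abbreviate it to $K_\ell$. Its body depends on the instruction at $\ell$:
\[
\begin{array}{ll}
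\textsf{inc }j;\ell' & \res r\big(r(y,y').\snd{y'}{r_j}\mid K_{\ell'}\{r/r_j\}\big)\\[2pt]
\textsf{dec }j;\ell_0,\ell_1 & \res{y,y'}\big(\snd{r_j}{y,y'}\mid y.\res r(\mathrm{Num}_0\ap r\mid K_{\ell_0}\{r/r_j\})\mid y'(r).K_{\ell_1}\{r/r_j\}\big)\\[2pt]
\textsf{choice }\ell_0,\ell_1 & K_{\ell_0}\oplus K_{\ell_1}\\[2pt]
\textsf{open }j;\ell' & \res q\big(q(\ve d).[\cdot]_j\ap{\ve d}\mid K_{\ell'}\{q/q_j\}\big)\\[2pt]
\textsf{read }j;\ell_0,\ell_1,\ell_2 & \res{\ve d}\big(\snd{q_j}{\ve d}\mid\prod_id_i(q).K_{\ell_i}\{q/q_j\}\big)\\[2pt]
\textsf{write }i;\ell' & \res q\big(\snd{c_i}q\mid q(\ve c).K_{\ell'}\big).
\end{array}
\]
Fill hole $j$ with $A_{s_j}$. For a configuration $\kappa=(\ell,\ve m,\ve t)$ put
\[
B_\kappa\df(\ve c)\res{\ve r,\ve q}\big(K_\ell\mid\textstyle\prod_j\mathrm{Num}_{m_j}\ap{r_j}\mid\prod_jq_j(\ve d).A_{t_j}\ap{\ve d}\big).
\]
Let $A_\kappa\df B_\kappa$, unless the instruction at $\ell$ is $\textsf{read }j$. In that case obtain $A_\kappa$ from $B_\kappa$ by replacing $K_\ell\mid q_j(\ve d).A_{t_j}\ap{\ve d}$ with
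\[ \res{\ve d}\big(A_{t_j}\ap{\ve d}\mid\textstyle\prod_id_i(q).K_{\ell_i}\{q/q_j\}\big). \]
By (L4) and (L1), $B_\kappa\gtrsim A_\kappa$ in all cases.

We check that $(A_\kappa)$ is an implementation. Apart from $K_\ell$, or from $A_{t_j}\ap{\ve d}$ in the case of \textsf{read}, all components are inputs at restricted names, so (L2) applies to them. Let $\kappa'$ range over the successors of $\kappa$.
\begin{itemize}
\item For \textsf{inc}, \textsf{dec} and \textsf{open}, unfolding $K_\ell$ costs one $\tau$. For \textsf{dec} two private communications follow, and for \textsf{open} the old input at $q_j$ is discarded. In each case $A_\kappa\ap{\ve c}\gtrsim\tau.B_{\kappa'}\ap{\ve c}$.
\item For \textsf{choice}, (L4) and (L2) give $A_\kappa\ap{\ve c}\gtrsim\bigoplus B_{\kappa'}\ap{\ve c}$.
\item For \textsf{write} $i$, (L4) and the last law of (L2) give $A_\kappa\gtrsim\out_i(B_{\kappa'})$.
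\item For \textsf{read} $j$ with $t_j$ silent, we have $A_{t_j}\ap{\ve d}\gtrsim\bigoplus_{t_j\to t'}A_{t'}\ap{\ve d}$. Then (L2) gives $A_\kappa\ap{\ve c}\gtrsim\bigoplus A_{\kappa'}\ap{\ve c}$.
\item For \textsf{read} $j$ with $t_j\xrightarrow it'$, we have $A_{t_j}\gtrsim\out_i(A_{t'})$. The communication at $d_i$ gives $A_\kappa\ap{\ve c}\gtrsim\tau.B_{\kappa'}\ap{\ve c}$.
\end{itemize}
Since $B_{\kappa'}\gtrsim A_{\kappa'}$, these are the required inequalities. The first instruction of $T'$ is not a \textsf{read}. So for the initial configuration $\kappa$ we have $A_\kappa=C_T[A_{s_1},\dots,A_{s_n}]$, where the context $C_T$ depends only on $T$.
\end{proof}

\section{The proofs for Section~\ref{s:canon}}\label{a:op}

\begin{proof}[Proof of Lemmas~\ref{l:op} and~\ref{l:var}]
Both transducers work in four phases. On inputs not covered by the description they stop.
\begin{enumerate}
\item \emph{Select.} Open each argument and read it up to the first letter $2$. For $T_\Phi$ this yields terms $N_1,\dots,N_n$; put $N_0=\Phi(N_1,\dots,N_n)$. For $T_\var$ it yields a word $\mathbf b'$; put $N_0=\var(\mathbf b')$. Then, in one \textsf{choose} instruction, do one of the following:
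\begin{itemize}
\item start again;
\item commit \emph{honestly} to a term $N$ and a clock $\chi$ that certifies $(N_0,N)$;
\item commit \emph{dishonestly} to any term $N$ and any clock $\chi$.
\end{itemize}
\item \emph{Announce.} Write $\code N$.
\item \emph{Check.} To \emph{fail} is to write $1$ and stop. After a dishonest commitment, first choose between failing and going on. Next, $T_\Phi$ reads one letter from each argument and fails if one of them is not $0$. Instead $T_\var$ reopens the probe, reads it to the end, and fails if the new word has a $1$ where $\mathbf b'$ has a $0$. If there has been no failure, write $0$.
\item \emph{Count down.} Repeat the following round for ever. Read one letter from each argument. Choose $\chi'$ with $\chi\rhd\chi'$ and replace $\chi$ by it. Then choose repeatedly between making a further such replacement and ending the round by writing $0$. The transducer $T_\var$ omits the reading, and in this phase we regard it as having no arguments.
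\end{enumerate}

Run $T_\Phi$ on $\St(M_1),\dots,\St(M_n)$ and put $M=\Phi(M_1,\dots,M_n)$, or run $T_\var$ on $\Pb_{\mathbf b}$ and put $M=\var(\mathbf b)$.

When $T_\Phi$ commits, argument $j$ is in a state $\Tt_{\alpha_j}$ or $\Ff_{\alpha_j}$. The \emph{rank} of the commitment is $\alpha=\min(|\chi|,\alpha_1,\dots,\alpha_n)$. The commitment is \emph{true} if it is honest and every argument is in its state $\Tt_{\alpha_j}$. For $T_\var$ the rank is $\alpha=|\chi|$, and the commitment is true if it is honest and $\mathbf b'=\mathbf b$.

In phase 4 we assign \emph{weights}. An argument not yet read in the current round has weight $\gamma$ in state $\Cd_\gamma$, and $\gamma+1$ in state $\Tt_\gamma$. An argument already read is in some state $\Cd_\gamma$ and has weight $\gamma+1$. The clock has weight $|\chi|$ before its first replacement in the round, and $|\chi|+1$ afterwards. The weight of a configuration is the minimum of these weights.

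Define a map $\varphi$ on configurations as follows.
\begin{itemize}
\item In phase 1 its value is $\St(M)$.
\item In phase 2, with $w$ still to be written, it is $w\cdot\Tt_\alpha$ if the commitment is true, and $w\cdot\Ff_\alpha$ otherwise.
\item In phase 3 it is $\Tt_\alpha$, $1\cdot\Cd_0$ or $\Ff_\alpha$, according as the set of letters that can be written next, after silent steps, is $\{0\}$, $\{1\}$ or $\{0,1\}$. After a failure it is $\Cd_0$.
\item In phase 4, a silent configuration of weight $\mu$ is mapped to $\Cd_\mu$. The writing configuration with clock $\chi$ and arguments $\Cd_{\gamma_j}$ is mapped to $\Tt_\delta$, where $\delta=\min(|\chi|,\gamma_1,\dots,\gamma_n)$.
\end{itemize}
We show that $\varphi$ is a folding. Since the initial configuration is mapped to $\St(M)$, this proves both lemmas.

\emph{Phase 1.} Only the commitment changes the value of $\varphi$. Suppose it is true. For $T_\Phi$ we have $M_j\Ea\alpha N_j$ for all $j$, so $M\Ea\alpha N_0$ by compatibility. For $T_\var$ we have $M=N_0$. Also $N_0\Ea\alpha N$ by Lemma~\ref{l:clock}(3), as $\alpha\le|\chi|$. Hence $\St(M)\to\code N\cdot\Tt_\alpha$. If the commitment is not true, then $\St(M)\to\code N\cdot\Ff_\alpha$ in any case. This gives (F1).

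For (F2), any configuration of this phase can finish reading and start again. Then let argument $j$ move to $\code{M_j}\cdot\Tt_\infty$, or let the probe report $\mathbf b$, so that $N_0=M$. If $M\Ea\alpha N$, commit honestly with a certifying clock of rank $\alpha$. This reaches a configuration mapped to $\code N\cdot\Tt_\alpha$. A dishonest commitment with any clock of rank $\alpha$ reaches one mapped to $\code N\cdot\Ff_\alpha$. The clocks exist by Lemma~\ref{l:clock}.

\emph{Phase 2.} Only the last letter needs attention. At the start of phase 3, writing $0$ is always possible. Writing $1$ is possible exactly when the commitment is dishonest, or some argument is in a state $\Ff_{\alpha_j}$, or $\mathbf b'\ne\mathbf b$. So the first configuration of phase 3 is mapped to $\Tt_\alpha$ if the commitment is true, and to $\Ff_\alpha$ otherwise, as required.

\emph{Phase 3.} Every run of this phase ends by writing a letter. So the set of possible next letters is nonempty, and silent steps can only shrink it. For each letter in the set, the configuration that writes it is silently reachable. Writing $1$ leads to a stopped configuration, mapped to $\Cd_0$. Writing $0$ leads to the start of a round with arguments $\Cd_{\alpha_j}$, which has weight $\alpha$. Conditions (F1) and (F2) follow.

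\emph{Phase 4.} Consider a step between silent configurations. Either it changes no weight, or it replaces one weight $\gamma$ by $\beta+1$ for some $\beta\prec\gamma$. So the weight $\mu$ of the configuration either stays the same or becomes some $\beta+1<\mu$, and in the latter case $\Cd_\mu\to\Cd_{\beta+1}$. The step into a writing configuration mapped to $\Tt_\delta$ starts from weight $\delta+1$, and $\Cd_{\delta+1}\to\Tt_\delta$. After the $0$ is written, the new round starts with weight $\delta$. This gives (F1), and also (F2) for writing configurations.

Finally take a silent configuration of weight $\mu$, and let $\delta\prec\mu$. Finish reading the arguments, moving each unread argument that is in a state $\Cd_\gamma$ to $\Tt_\delta$. This is possible because $\gamma\ge\mu$. All arguments now have weight at least $\delta+1$. If the clock has not yet been replaced in this round, or if $|\chi|>\delta$, then $\delta\prec|\chi|$, and by Lemma~\ref{l:clock}(2) we can replace it by a clock of rank $\delta$. Otherwise $|\chi|=\delta$ already. The configuration reached has weight $\delta+1$, so it is mapped to $\Cd_{\delta+1}$. One more step leads to a writing configuration mapped to $\Tt_\delta$. This gives (F2).
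\end{proof}

\end{document}
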